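\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}

\begin{document}
\begin{frontmatter}
\title{Immobile interfaces and the law of invasion in a tumor model with degenerate cross-dependent diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Cauchy problem for the reduced Gatenby--Gawlinski model, in which tumor cells cannot move through intact tissue. Simulations of this and related models show a compactly supported tumor advancing behind a moving interface, while a recent formal analysis indicates that such an interface cannot exist. We settle the question: for a general class of these models, no bounded finite-energy weak solution has a moving interface. We then determine how fast the tumor invades when its initial density $v_0$ is positive and decreases to zero in an arbitrary way. Up to a factor arbitrarily close to one and a bounded shift in space, the arrival time at $x$ is the solution of
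\[
\Lambda\,\cT'(x)^2+r\,\cT(x)=\log\frac1{v_0(x)},
\]
where $r$ is the growth rate and $\Lambda$ is an explicit constant. For $v_0=e^{-\beta x^p}$ the front position is of order $t^{1/p}$ if $p\le2$ and of order $t^{2/(p+2)}$ if $p\ge2$, with explicit prefactors. The proofs combine a local energy method with barriers built in the variable that removes the degeneracy of the tumor equation.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Gatenby and Gawlinski \cite{GG} described acid-mediated tumor invasion by the system
\begin{equation}\label{full}
\begin{cases}
u_t=u(1-u-dw),\\
v_t=(D(u)v_x)_x+rv(1-v),\\
w_t=w_{xx}+c(v-w).
\end{cases}
\end{equation}
Here $u$, $v$, $w$ are the densities of healthy tissue, tumor and acid, the constants $d,r,c$ are positive, and $D(u)$ is proportional to $1-u$. For fast acid kinetics one sets $w=v$ \cite{MS,GM} and obtains the reduced model
\begin{equation}\label{red}
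\begin{cases}
u_t=u(1-u-dv),\\
v_t=(D(u)v_x)_x+rv(1-v).
\end{cases}
\end{equation}
It belongs to the class
\begin{equation}\label{class}
\begin{cases}
u_t=G(u,v),\\
v_t=(D(u)v_x)_x+vF(u,v),
\end{cases}
\qquad D(1)=0,\quad G(1,0)=0.
\end{equation}
This class also contains the matrix degradation model of Colson et al.\ \cite{Colson}, where $G=-kuv$ and $F=1-v$. It contains the melanoma model of \cite{Browning,EMS}, where $G=-kuv$ and $F=1-u-v$, and the idealized model of Dallaston \cite{Dal}, where $G=-v$ and $F=0$.

The rigorous work on invasion in these systems has concentrated on traveling waves. Gallay and Mascia \cite{GM} proved that \eqref{red} has a front for every speed $\theta>0$, with a tail proportional to $e^{-rx/\theta}$, and that no front is sharp. Colson et al.\ \cite{Colson} obtained a similar existence result for their model, and Swartwood \cite{Sw} studied the stability of the fronts of \eqref{red}. For \eqref{full}, waves were analyzed for small tumor diffusivity in \cite{FHR,Davis}. Recently Cao, Griette, Li and Wang \cite{CGLW} constructed them for general decreasing $D$, $d>1$ and every speed $\theta\ge2\sqrt{rD(0)}$.

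Since \eqref{red} has no minimal speed, these results do not tell what a given tumor will do. The first question is whether a compactly supported tumor in intact tissue invades at all. Simulations appear to show an advancing interface \cite{Colson,EMS,MMS}, as in the porous medium equation. Dallaston \cite{Dal} pointed out that the existence of such an interface had not been settled. He studied self-similar solutions of his model with a small density $\varepsilon$ ahead of the front. By numerics and matched asymptotics he found a speed of order $(\log1/\varepsilon)^{-1/2}$, and concluded that the interface should not move. The second question is how the rate of invasion depends on the initial tail. This was explored numerically in \cite{CD} for the melanoma model away from the degenerate state. We know of no rigorous answer for \eqref{red}.

We answer the first question for the whole class \eqref{class}, and the second for \eqref{red} with monotone data. The following heuristic computation explains both answers. Put $a=D(u)$ and $\Lambda=-dD'(1)$, and let $z$ be the distance behind a front of small speed $\theta$. Near its tip we have $\theta a_z\approx\Lambda v$ and $av_z\approx\theta v$, so that
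\[
\frac{dv}{d\log a}\approx\frac{\theta^2}{\Lambda}.
\]
This is essentially the inner problem of \cite{Dal}; see also the small-speed analysis in \cite[Section 3]{GM}. If $a\approx e^{-L}$ just ahead of the front, then $v$ rises from $0$ to $1$ while $\log a$ increases by about $L$. Hence $\theta^2L\approx\Lambda$. For compact support, $L=\infty$. For positive data, $L\approx\log(1/v_0(x))-rt$, which gives the equation in the abstract.

The difficulty is that no comparison principle is available for the system, and that the speed is decided in a layer where $a$ ranges over all scales between $e^{-L}$ and $1$. We adapt the central idea of \cite{CGLW} to the time-dependent problem. That idea is to freeze the tumor, recover the tissue from its ordinary differential equation, build barriers in the variable $\eta=\int dx/D(u)$, and close the loop. The variable $\eta$ was used earlier in \cite{GM}. Here it enters three times: it gives the measure in which a comparison principle holds, it determines the barriers, and it measures the resistance of the layer to the tumor flux. Our barriers bound a primitive of $v$, a device familiar from the porous medium equation \cite{Vaz}. The result on interfaces uses the local energy method \cite{ADS} and Stampacchia's iteration \cite{Sta}, combined with a differentiation argument along the supposed interface.

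Section \ref{s2} states the results. Section \ref{s3} constructs the barriers. Section \ref{s4} proves the two theorems and derives explicit rates of invasion.

\section{Preliminaries and main results}\label{s2}

For \eqref{class} we assume only that $D,F,G$ are locally Lipschitz, $D(1)=0$ and $G(1,0)=0$.

\begin{definition}\label{def}
Let $(u,v)$ be bounded on $[0,\bar t]\times\R$ for every $\bar t>0$, with $v\ge0$ and $a:=D(u)\ge0$. We call $(u,v)$ a solution of \eqref{class} with data $(u_0,v_0)$ if the following hold.
\begin{enumerate}
\item[(i)] For a.e.\ $x$, $u(\cdot,x)$ solves the first equation with $u(0,x)=u_0(x)$.
\item[(ii)] $v\in C([0,\infty);L^2_{\rm loc})$ and $v(0)=v_0$. There is $g\in L^2_{\rm loc}([0,\infty)\times\R)$, equal to $\sqrt a\,v_x$ on every open set where $a$ is bounded away from zero, such that the flux $J=-\sqrt a\,g$ satisfies $v_t+J_x=vF$ in distributions.
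\item[(iii)] For every $t>0$ and every compactly supported Lipschitz function $\phi(x)$,
\begin{equation}\label{energy}
\int v(t)^2\phi^2\le\int v_0^2\phi^2+2\int_0^t\!\!\int\bigl(av^2\phi'^2+Fv^2\phi^2\bigr).
\end{equation}
\end{enumerate}
A solution of \eqref{red} is called monotone if $u,v$ take values in $[0,1]$ and $v(t,\cdot)$, $1-u(t,\cdot)$ are nonincreasing for every $t$.
\end{definition}

Inequality \eqref{energy} is the usual estimate obtained by multiplying the equation by $v\phi^2$. The definition allows $v$ to jump at an interface.

\begin{theorem}\label{thm1}
Let $(u,v)$ be any solution of \eqref{class}. If $(u_0,v_0)=(1,0)$ a.e.\ on a half-line, then $(u,v)(t,\cdot)=(1,0)$ a.e.\ on that half-line for all $t>0$. In particular, if $1-u_0$ and $v_0$ are supported in an interval, the tumor never leaves it.
\end{theorem}

For the second result we consider \eqref{red} with arbitrary $d,r>0$, under two hypotheses.
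\begin{enumerate}
\item[($H_1$)] $D\in C^1([0,1])$, $D(1)=0$ and $D'<0$ on $[0,1]$.
\item[($H_2$)] $v_0$ and $y_0:=1-u_0$ are continuous and nonincreasing with values in $[0,1]$. Moreover $v_0>0$, $v_0(+\infty)=0$, and $y_0\le C_0v_0$ for some constant $C_0$.
\end{enumerate}
The choice $u_0\equiv1$ is allowed, and nothing is assumed about the rate of decay of $v_0$. Set
\[
\mu=-D'(1),\qquad \Lambda=d\mu,\qquad h(x)=\log\frac1{v_0(x)},
\]
and let $\cT$ solve
\begin{equation}\label{ode}
\cT'(x)=\sqrt{\bigl(h(x)-r\cT(x)\bigr)_+/\Lambda}\quad(x\ge0),\qquad \cT(0)=0.
\end{equation}
The right-hand side is continuous and nonincreasing in $\cT$, so the solution is unique and obeys the comparison principle. Since $h\ge0$ is nondecreasing and unbounded, we have $r\cT\le h$ and $\cT(+\infty)=+\infty$. In particular $\Lambda\cT'^2+r\cT=h$.

\begin{theorem}\label{thm2}
Assume ($H_1$) and ($H_2$). Then \eqref{red} has a monotone solution. For every monotone solution and all $\kappa,\lambda\in(0,1)$ there is $C>0$ such that, for all large $x$,
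\[
v(t,x)<\lambda\quad\text{if }t\le(1-\kappa)\cT(x-C),\qquad
v(t,x)>\lambda\quad\text{if }t\ge(1+\kappa)\cT(x+C).
\]
\end{theorem}

Explicit rates are given in Proposition \ref{rates}. Both theorems are one-dimensional. We do not prove uniqueness of solutions or convergence to a wave profile, and we prove existence only for monotone data, step functions included. Theorem \ref{thm1} does not apply to \eqref{full}, where the acid diffuses ahead of the tumor.

\section{Construction of the barriers}\label{s3}

Throughout this section ($H_1$) holds and $y=1-u$, so that
\[
y_t=(1-y)(dv-y),\qquad a=D(1-y).
\]
The coefficient $a$ is an increasing function of $y$, comparable to $y$, and $a/y\to\mu$ as $y\to0$. Unless stated otherwise, the constants $C,c_1,c_2,c_3$ depend only on $d,r,D,C_0$.

\begin{lemma}\label{exist}
If $v_0$ and $y_0$ are nonincreasing with values in $[0,1]$, then \eqref{red} has a monotone solution.
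\end{lemma}

\begin{proof}
Put $v_n(t)=v_0$ for $t\le0$ and $y_n(0)=y_0$. On successive time intervals of length $1/n$ solve
\[
\partial_ty_n=(1-y_n)\bigl(dv_n(t-\tfrac1n)-y_n\bigr),\qquad
\partial_tv_n=(a_n\partial_xv_n)_x+rv_n(1-v_n),
\]
where $a_n=D(1-y_n)+1/n$. The second equation is uniformly parabolic with a known coefficient. Both functions take values in $[0,1]$ and are nonincreasing in $x$. For $y_n$ this follows from comparison of ordinary differential equations. For $v_n$ it follows from the maximum principle for $\partial_xv_n$ after mollifying the coefficient and the data.

The energy identity gives \eqref{energy} for $v_n$ and bounds $g_n=\sqrt{a_n}\,\partial_xv_n$ in $L^2_{\rm loc}$. Hence $\partial_tv_n$ is bounded in $L^2_{\rm loc}([0,\infty);H^{-1}_{\rm loc})$. By monotonicity in $x$, a subsequence of $v_n$ converges in $C([0,\bar t];L^1_{\rm loc})$ for every $\bar t$. So does $y_n$, by Gronwall's lemma, and we may assume $g_n\rightharpoonup g$. We can now pass to the limit in the equations and in \eqref{energy}. On compact subsets of an open set where $a$ is bounded away from zero, monotonicity in $x$ bounds $a_n$ away from zero for large $n$. Hence $g=\sqrt a\,v_x$ there.
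\end{proof}

For the rest of the section, ($H_2$) holds and $(u,v)$ is a monotone solution. The equation for $y$ gives
\begin{equation}\label{yineq}
\max\{-y,\ dv-(1+d)y\}\le y_t\le dv,\qquad y(t,x)\le C\sup_{s\le t}v(s,x).
\end{equation}
For small $s$ we have $v(s,x)\ge\int_x^{x+1}v(s,\cdot)\ge v_0(x+1)/2$. Thus $a$ is bounded away from zero on compact subsets of $(0,\infty)\times\R$. There $v$ is a weak solution of a locally uniformly parabolic equation, and it is continuous by the De Giorgi--Nash theorem \cite[Chapter III]{LSU}. Hence $y$ is continuous too, and $J=-av_x\ge0$. Testing the equation with translates of a fixed function shows that $v(t,+\infty)$ solves the logistic equation with initial value $0$. So $v(t,+\infty)=0$.

We begin with a comparison principle, proved in $L^2(d\eta)$ where $d\eta=dx/a$.

\begin{lemma}\label{comp}
Let $0<t_0<t_1$, let $x_-(t)$ be affine and nondecreasing, and put
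\[
\mathcal Q=\{t_0\le t\le t_1,\ x_-(t)\le x\le x_+\}.
\]
Let $W$ and $W_x$ be continuous on $\mathcal Q$, with $W_{xx}\in L^2(\mathcal Q)$ and $W_t\le aW_{xx}+rW_+$ in distributions. Suppose that $W\le0$ at $t=t_0$ and at $x=x_+$, and that $W_x\ge0$ at $x=x_-(t)$. Then $W\le0$ in $\mathcal Q$.
\end{lemma}

\begin{proof}
By \eqref{yineq} we have $a_t\ge-Ca$. Hence $\partial_t(W_+^2/a)\le2W_+W_{xx}+CW_+^2/a$. The boundary conditions give $\int_{x_-(t)}^{x_+}W_+W_{xx}\,dx\le0$, and the interval of integration shrinks in time. Thus $I(t)=\int_{x_-(t)}^{x_+}W_+^2\,dx/a$ satisfies $I(t)\le C\int_{t_0}^tI$, and so $I\equiv0$.
\end{proof}

The next lemma shows that diffusion cannot prevent logistic growth. Its proof compares with a Gaussian of frozen diffusivity, in the spirit of \cite{Hajek}.

\begin{lemma}\label{growth}
There are $c_1,c_2,y^\sharp>0$ such that the following hold for all $x$ and $0\le s\le t$.
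\begin{enumerate}
\item[(a)] $v(t,x)\ge\frac14\min\{1,e^{r(t-s)}v(s,x)\}$.
\item[(b)] For each $\sigma\in(0,1)$ there are $R,T_0>0$ such that $v(s,x)\ge\nu>0$ implies $v(t,x-R)\ge1-\sigma$ for $t\ge s+T_0+r^{-1}\log(1/\nu)$.
\item[(c)] $y(t,x)\ge c_1\min\{1,e^{r(t-s)}v(s,x)\}$ if $t\ge s+1$.
\item[(d)] If $t\ge1$ and $y(t,x)\le y^\sharp$, then $\sup_{s\le t}y(s,x)+\int_0^tv(s,x)\,ds\le Cy(t,x)$.
\item[(e)] For each $y_*\in(0,y^\sharp]$ there is $T_*>0$ with the following property. If $s\ge1$ and $y(s,x)\ge y_*$, then $a(t,x)\ge c_2y_*$ for $t\ge s$, and $a(t,x)\ge c_2$ for $t\ge s+T_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b'=rb(1-b)$ with $0<b(s)\le v(s,x)$, and put $q=\min\{v/b,1\}$. The quotient $v/b$ solves the diffusion equation with source $r(v/b)(b-v)$. Hence $q_t\ge(aq_x)_x$ weakly. Also $q$ is nonincreasing in space, and $q(s,\cdot)=1$ on $(-\infty,x]$.

Fix $R\ge0$ and $\epsilon>0$, and let $x'=x-R$. For $s\le\tau\le t$ let $\Gamma(\tau,\xi)$ be the Gaussian density with center $x'$ and variance $\epsilon+2\int_\tau^ta(\tau',x')\,d\tau'$. Then $\Gamma_\tau=-a(\tau,x')\Gamma_{\xi\xi}$, and therefore
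\[
\frac d{d\tau}\int q\,\Gamma\,d\xi\ge\int\bigl(a(\tau,\xi)-a(\tau,x')\bigr)\Gamma_\xi\,(-q_\xi)\,d\xi\ge0.
\]
The last inequality holds because the first two factors both have the sign of $x'-\xi$. Letting $\epsilon\to0$ gives
\begin{equation}\label{gauss}
v(t,x-R)\ge b(t)\,\Phi\Bigl(R\big/\sqrt{2D(0)(t-s)}\Bigr),
\end{equation}
where $\Phi$ is the standard normal distribution function.

Taking $R=0$ and using $b(t)\ge\frac12\min\{1,b(s)e^{r(t-s)}\}$ gives (a). For (b), part (a) shows that $v(\cdot,x)\ge1/4$ after time $s+r^{-1}\log(1/\nu)$. Apply \eqref{gauss} on $[t-T_0,t]$, choosing first $T_0$ and then $R$ large.

By \eqref{yineq} we have $\int_{t-1}^tv(\tau,x)\,d\tau\le Cy(t,x)$ for $t\ge1$. Together with (a) this gives (c). It also gives a time $t'\in[t-1,t]$ with $v(t',x)\le Cy(t,x)$. If $y^\sharp$ is small, this bound is less than $1/4$, and (a) yields $v(s,x)\le4Cy(t,x)e^{-r(t'-s)}$ for $s\le t'$. Now (d) follows from $y\le C_0v_0+d\int v$.

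The first claim of (e) follows from (d). For the second, \eqref{yineq} gives $v(s',x)\ge y_*/C$ for some $s'\le s$, and we apply (c).
\end{proof}

Ahead of the front, the tumor density is controlled by the initial tail.

\begin{lemma}\label{tail}
There is $c_3\in(0,1/4)$ such that, if $t_1\ge1$ and $v(t_1,x_1)\le c_3/t_1$, then
\[
v(t_1,x_1+1)+y(t_1,x_1+1)\le Cv_0(x_1)e^{rt_1}.
\]
\end{lemma}

\begin{proof}
Let $b(t)=v_0(x_1)e^{rt}$ and $\tilde v=(v-b)_+$. Then
\begin{equation}\label{sub}
\tilde v_t\le(a\tilde v_x)_x+r\tilde v
\end{equation}
weakly, and $\tilde v(0,x)=0$ for $x\ge x_1$. By Lemma \ref{growth}(a), $\tilde v$ vanishes for large $x$, uniformly in $t\le t_1$. Put $\beta(x)=\sup_{t\le t_1}e^{r(t_1-t)}\tilde v(t,x)$. The same lemma gives $\beta(x_1)\le4c_3/t_1$.

Suppose that $x\ge x_1$, $\beta(x)\le B$ and $B\ge b(t_1)$. Then $v\le2Be^{-r(t_1-t)}$ on $[0,t_1]\times[x,\infty)$, and so $a\le CB$ there. Testing \eqref{sub} with $(\xi-x)_+$ gives
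\[
e^{r(t_1-t)}\int_x^\infty(\xi-x)\tilde v(t,\xi)\,d\xi\le CB^2t_1\qquad(t\le t_1).
\]
Since $\tilde v$ is nonincreasing, $\beta(x+k)\le2CB^2t_1/k^2$. For $k=2\sqrt{CBt_1}$ this equals $B/2$.

Start from $x=x_1$ and $B=4c_3/t_1$, and repeat this step until $B<b(t_1)$. The lengths $k$ form a geometric sequence whose sum is at most $1$ if $c_3$ is small. Hence $v(t,x_1+1)\le2b(t)$ for $t\le t_1$. The bound on $y$ follows from \eqref{yineq}.
\end{proof}

The next two lemmas are the rigorous form of the relation $\theta^2L=\Lambda$. The first shows that the front cannot be faster.

\begin{lemma}\label{slow}
Given $\kappa\in(0,1)$ and $\rho\ge1$, there is $L_0$ with the following property. Let $L\ge L_0$ and $t_0>0$, and suppose that $v(t_0,x_0)\le e^{-L}$ and $y(t_0,x_0)\le e^{-L}$. Then
\[
v(t,x_0+\rho+1)\le e^{-L/2}\qquad\text{for }t_0\le t\le t_0+(1-\kappa)\rho\sqrt{L/\Lambda}.
\]
\end{lemma}

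\begin{proof}
Choose $\sigma\in(0,1/4)$ with $(1-3\sigma)^{1/2}(1+\sigma)^{-2}\ge1-\kappa$, and put
\[
\delta=e^{-(1-\sigma)L},\qquad \alpha=\frac1{(1-3\sigma)L},\qquad \theta^2=(1+\sigma)^4\Lambda\alpha .
\]
It suffices to prove the bound for $t_0\le t\le t_0+\rho/\theta$. All estimates below are for large $L$.

\emph{Step 1: the barrier.} Let $j=\log(1+1/\sigma)$ and $Q(\ell)=(1+\sigma)\bigl(1+j/(\ell+1)\bigr)^2$. Choose $\ell_0\ge0$ such that $(1+2e^{-\ell})Q(\ell)\le(1+\sigma)^2$ for $\ell\ge\ell_0$. Put
\[
K=6Q(0)(\ell_0+1),\qquad \gamma(\ell)=\frac{(\ell+1)^2}{\ell+K}.
\]
For $\ell\ge0$ we have $\gamma(\ell)\ge\ell-K$ and $0<\gamma'(\ell)\le\min\{1,2(\ell+1)/K\}$. Moreover
\begin{equation}\label{gam}
(1+\sigma)\gamma(\ell+j)\le Q(\ell)\gamma(\ell),\qquad
(1+2e^{-\ell})Q(\ell)\gamma'(\ell)\le(1+\sigma)^2 .
\end{equation}
For $z\in\R$ let $p=\delta+z_+$ and $\ell=\log(p/\delta)$. Define
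\[
V(z)=\alpha\gamma(\ell)\,e^{\min\{z,0\}/\delta},\qquad
B(z)=(1+\sigma)\alpha\gamma(\ell+j),\qquad M(z)=\int_{-\infty}^zV .
\]
Then $V$ is increasing, $B$ is nondecreasing, and $M\le pV$. Let $z_*$ be the point where $\ell=K+1/\alpha$. Then $V(z_*)\ge1$ and $z_*+\delta=e^{K-2\sigma L}$. From now on,
\[
z=x_0+z_*+\theta(t-t_0)-x .
\]

Put $b(t)=e^{-L+r(t-t_0)}$, $\tilde v=(v-b)_+$ and $m(t,x)=\int_x^\infty\tilde v$. As before, $\tilde v$ vanishes for large $x$ and satisfies \eqref{sub}. Hence $m_t\le am_{xx}+rm$. We claim that $m\le M(z)$ in $\{z\le z_*\}$. This holds at $t=t_0$, where $m=0$ in that region.

\emph{Step 2: from $m$ to $y$.} Suppose the claim holds up to time $t'$. It then holds for all $z$, because $\tilde v\le1\le V$ for $z\ge z_*$. Monotonicity gives $\tilde v(t,x)\le M(z+k)/k$ for every $k>0$. Taking $k=p/\sigma$ gives $\tilde v\le B(z)$ for $z\ge0$, and hence for all $z$. Taking $k=\delta$ gives $\tilde v\le eV(z)$ for $z\le-\delta$. At fixed $x$ we have $dz=\theta\,dt$, so
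\[
\int_{t_0}^t\tilde v(s,x)\,ds\le\frac{(p+\delta)B(z)}\theta\qquad(t\le t').
\]
Also $e^{-L}+d\int_{t_0}^tb\le e^{-L+O(\sqrt L)}\le d\delta B(0)/(2\theta)$. Since $y_t\le dv\le d$, we obtain
\begin{equation}\label{yup}
y\le\frac d\theta(p+2\delta)B(z)\qquad\text{for }z\le z_*,\quad t\le t'+\frac{\delta B(0)}{2\theta}.
\end{equation}

\emph{Step 3: from $y$ to $m$.} The right-hand side of \eqref{yup} tends to zero uniformly as $L\to\infty$. So $a\le(1+\sigma)\mu y$ in that region. For $0<z\le z_*$, \eqref{gam} gives
\[
aV'\le(1+\sigma)\frac{\Lambda\alpha}\theta(1+2e^{-\ell})\gamma'(\ell)B
\le(1+\sigma)^3\frac{\Lambda\alpha}\theta V=\frac{\theta V}{1+\sigma}.
\]
For $z<0$ the same bound holds, because $V'=V/\delta$ and $3B(0)\le3Q(0)\alpha/K\le\alpha$. Finally $rM\le r(z_*+\delta)V=o(\theta)V$. Therefore
\[
M_t=\theta V\ge aV'+rM=aM_{xx}+rM .
\]
At $z=z_*$ we have $(m-M)_x=V-\tilde v\ge0$. Lemma \ref{comp} extends the claim up to time $t'+\delta B(0)/(2\theta)$. The increment does not depend on $t'$, so the claim holds up to $t_0+\rho/\theta$.

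At $x=x_0+\rho+1$ we have $z\le-1/2$. Hence $v\le b+eV(-1/2)\le e^{-L/2}$.
\end{proof}

The opposite bound is more delicate. A lower bound on a primitive of $v$ does not bound $v$ from below, since the mass could be spread thinly far ahead. We rule this out at the first point where $y$ touches its barrier.

\begin{lemma}\label{fast}
Given $\kappa\in(0,1)$, there is $\sigma\in(0,1)$ such that for every $\rho\ge1$ there are $y_*>0$ and $L_0$ with the following property. Let $L\ge L_0$ and $t_0\ge2$, and suppose that
\[
v(t,x_0)\ge1-\sigma,\qquad y(t,x_0+\rho)>e^{-L}\qquad\text{for all }t\ge t_0-1 .
\]
Then $y(t,x_0+\rho-1)\ge y_*$ at some time $t\le t_0+(1+\kappa)\rho\sqrt{L/\Lambda}$.
\end{lemma}

\begin{proof}
Choose $\sigma\in(0,1/8)$ with $((1-\sigma)(1-4\sigma))^{-1/2}\le1+\kappa$, and put
\[
\delta=e^{-L},\qquad\alpha=\frac{1-4\sigma}L,\qquad\mu'=(1-\sigma)\mu,\qquad\theta^2=d\mu'\alpha .
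\]
A large $N\ge1$ and a small $y_*\le\min\{1,d,y^\sharp\}$ will be fixed at the end. We require $D(1-y)\ge\mu'y$ for $y\le y_*$. The constants $C$ do not depend on $N,y_*,L$, and $o(1)$ refers to $L\to\infty$ with $N,y_*,\rho$ fixed.

\emph{Step 1: the barrier.} Let $Y(z)=\delta$ for $z\le0$, and solve
\[
\theta Y'=dV,\qquad V=\sigma+\alpha\log(Y/\delta)
\]
for $0\le z\le z_*$, where $z_*$ is defined by $Y(z_*)=y_*$. Then $\sigma\le V\le1-3\sigma$ and $z_*\le\theta y_*/(d\sigma)$. With $T_*$ from Lemma \ref{growth}(e), define
\[
\underline a(z)=\begin{cases}\mu'Y(z),&z\le z_*,\\ c_2y_*,&z_*<z\le z_*+\theta T_*,\\ c_2,&z>z_*+\theta T_*,\end{cases}
\qquad \eta(z)=\int_0^z\frac{dz'}{\underline a(z')},
\]
and put $\widehat V=(1+\sigma)\sigma e^{\theta\eta}$. On $[0,z_*]$ we have $\theta\eta'=V'/V$, so $\widehat V=(1+\sigma)V$ there. For $z\le\rho$ it follows that
\begin{equation}\label{top}
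\widehat V(z)\le(1+\sigma)(1-3\sigma)(1+o(1))<1-\sigma .
\end{equation}

Put $z=x_0+\theta(t-t_0)-x$. We claim that $y>Y(z)$ on the compact set
\[
\{t_0-1\le t\le t_0+\rho/\theta,\quad x_0\le x\le x_0+\rho,\quad z\le z_*\}.
\]
The lemma follows by taking $t=t_0+\rho/\theta$ and $z=z_*\le1$.

Suppose the claim fails for the first time at $(t_1,x_1)$. Write $z_1=z(t_1,x_1)$ and $y_1=y(t_1,x_1)=Y(z_1)\le y_*$. Since $y>\delta$ on the set, $z_1>0$ and $t_1>t_0$. Every $x\ge x_0$ with $z(t,x)>z_*$ had $z=z_*$ at an earlier time, not before $t_0$. So Lemma \ref{growth}(e) gives
\begin{equation}\label{alow}
a\ge\underline a(z)\qquad\text{on }[t_0-1,t_1]\times[x_0,x_1].
\end{equation}
Let $\Delta=y_1/(2d)\le1$ and $I=[t_1-\Delta,t_1]$. We shall show that $y(\cdot,x_1)$ grows more than its barrier on $I$.

\emph{Step 2: little mass has passed $x_1$.} By monotonicity and Lemma \ref{growth}(d),
\[
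\int_{t_0-1}^{t_1}\!\int_{x_1}^\infty J\,dx\,ds\le\int_{t_0-1}^{t_1}a(s,x_1)v(s,x_1)\,ds\le Cy_1^2 .
\]
So $\int_{t_0-1}^{t_1}J(s,x_2)\,ds\le Cy_1$ for all $x_2$ in a subset of $(x_1,x_1+y_1)$ of positive measure. For a generic such $x_2$, the function
\[
m(t,x)=\int_x^{x_2}v(t,\xi)\,d\xi+\int_{t_0-1}^tJ(s,x_2)\,ds
\]
satisfies, for $t_0-1\le t\le t_1$ and $x\le x_1$,
\begin{equation}\label{mprop}
m_t\ge J=am_{xx},\qquad 0\le m(t,x)\le(x_1-x)v(t,x)+Cy_1 .
\end{equation}

\emph{Step 3: $v$ is large slightly behind $x_1$.} Let $M(z)=\int_{z_1}^z\widehat V$. By \eqref{alow},
\[
M_t=\theta\widehat V=\underline a\,\widehat V'\le aM_{xx}.
\]
We have $M\le0\le m$ at $t=t_0-1$ and at $x=x_1$. By \eqref{top}, $(M-m)_x=v-\widehat V\ge0$ at $x=x_0$. Lemma \ref{comp} gives $m\ge M$ on $[t_0-1,t_1]\times[x_0,x_1]$.

Put $P=Ny_1$ and $x_3=\max\{x_0,x_1-P\}$. If $x_3=x_1-P$ and $s\in I$, then $z(s,x_3)\ge z_1+P-\theta\Delta$. Hence $m(s,x_3)\ge(P-\theta\Delta)\widehat V(z_1)$, and \eqref{mprop} yields
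\begin{equation}\label{behind}
v(s,x_3)\ge(1+\sigma)V(z_1)-C/N\qquad(s\in I).
\end{equation}
If $x_3=x_0$, then \eqref{behind} follows from the hypothesis and \eqref{top}.

\emph{Step 4: the resistance between $x_3$ and $x_1$ is small.} Let $s\in I$ and $x=x_1-q\in[x_3,x_1]$. Then $z(s,x)\ge z_1+q-\theta\Delta$. The slope of $Y$ is at most $d/\theta$, and it is at least $d\sigma/\theta$ on $(0,z_*)$. Treating $q\le\theta\Delta$ and $q\ge\theta\Delta$ separately, we find
\[
Y(z(s,x))\ge\frac12\Bigl(\frac{y_1}2+\frac{d\sigma q}\theta\Bigr)\qquad\text{if }z(s,x)\le z_* .
\]
The middle range in the definition of $\underline a$ can occur only if $q\le z_*+\theta T_*+\theta\Delta$, and this bound is $O(\theta)$. Therefore
\[
\int_{x_3}^{x_1}\sup_{s\in I}\frac1{a(s,x)}\,dx
\le\frac{2\theta}{\mu'd\sigma}\log\Bigl(1+\frac{2d\sigma N}\theta\Bigr)+\frac{O(\theta)}{c_2y_*}+\frac P{c_2}
\le CNy_*+o(1).
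\]
By \eqref{mprop}, $\int_IJ(s,x)\,ds\le m(t_1,x)\le CNy_1$ for a.e.\ $x\in[x_3,x_1]$. Since $-v_x=J/a$, we conclude that
\begin{equation}\label{drop}
\frac1\Delta\int_I\bigl(v(s,x_3)-v(s,x_1)\bigr)\,ds\le CN^2y_*+o(1).
\end{equation}

\emph{Step 5: contradiction.} By Lemma \ref{growth}(d), $y(s,x_1)\le Cy_*$ on $I$. Combining \eqref{yineq}, \eqref{behind}, \eqref{drop} and $V\ge\sigma$ gives
\[
\frac{y(t_1,x_1)-y(t_1-\Delta,x_1)}{d\Delta}\ge V(z_1)+\sigma^2-\frac CN-CN^2y_*-o(1).
\]
Fix $N$ with $C/N\le\sigma^2/3$, and then $y_*$ with $CN^2y_*\le\sigma^2/3$. For large $L$ we obtain
\[
y(t_1,x_1)-y(t_1-\Delta,x_1)>d\Delta V(z_1)\ge Y(z_1)-Y(z_1-\theta\Delta).
\]
Thus $y(t_1-\Delta,x_1)<Y(z_1-\theta\Delta)$, which contradicts the choice of $t_1$.
\end{proof}

\section{Immobile interfaces and the law of invasion}\label{s4}

We first prove Theorem \ref{thm1}; this part does not use Section \ref{s3}. Let $(u,v)$ solve \eqref{class}. After a translation and a reflection, $(u_0,v_0)=(1,0)$ on $(0,\infty)$. Fix $\bar t>0$. In this part, constants depend on $\bar t$, on $D,F,G$ and on the bounds for $u,v$.

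We have $|G(u,v)|\le C(|1-u|+v)$, so Gronwall's lemma gives
\begin{equation}\label{mem}
a(t,x)\le C\int_0^tv(s,x)\,ds\qquad\text{for }t\le\bar t\text{ and a.e.\ }x>0 .
\end{equation}
Let $\phi$ be Lipschitz, zero on $(-\infty,0]$ and constant near $+\infty$. Apply \eqref{energy} and Gronwall's lemma to $\phi$ times a cutoff at scale $n$. The cutoff produces an error $O(1/n)$, and so
\begin{equation}\label{cacc}
\sup_{t\le t_1}\int v(t)^2\phi^2\le C\int_0^{t_1}\!\!\int av^2\phi'^2\qquad(t_1\le\bar t).
\end{equation}
In particular $\sup_{t\le\bar t}\int_x^\infty v(t)^2<\infty$ for $x>0$. Define the nondecreasing function
\[
\tau(x)=\sup\{t\in[0,\bar t]:\ v=0\text{ a.e.\ on }(0,t)\times(x,\infty)\},\qquad x>0 .
\]

\begin{lemma}\label{stamp}
Let $x>0$ and $\tau(x)<t_1\le\bar t$. Put $T=t_1-\tau(x)$ and $E=\sup_{t\le t_1}\int_x^\infty v(t)^2$. Then
\[
\tau\bigl(x+CT^{4/5}E^{1/5}\bigr)\ge t_1 .
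\]
\end{lemma}

\begin{proof}
For $\xi\ge x$ put $E(\xi)=\sup_{t\le t_1}\int_\xi^\infty v(t)^2$ and $e(\xi)=\int_0^{t_1}v(t,\xi)^2\,dt$. On $(x,\infty)$, $v$ vanishes before time $\tau(x)$. So \eqref{mem} and the Cauchy--Schwarz inequality give
\[
\int_0^{t_1}av^2\,dt\le CT^{1/2}e^{3/2},\qquad \int_\xi^\infty e\le TE(\xi).
\]
For $k>0$, the set $S\subset(\xi,\xi+k)$ on which $e\le2TE(\xi)/k$ has measure at least $k/2$. Use \eqref{cacc} with $\phi'=\mathbf 1_S/|S|$. This gives
\[
E(\xi+k)\le C_1T^2k^{-5/2}E(\xi)^{3/2}.
\]
Let $k_0^{5/2}=32C_1T^2E^{1/2}$, $\xi_0=x$ and $\xi_{n+1}=\xi_n+2^{-n}k_0$. By induction $E(\xi_n)\le2^{-5n}E$. Hence $E(x+2k_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to show that $\tau\equiv\bar t$. Suppose that $\tau(x_0)<\bar t$ for some $x_0>0$. Applying Lemma \ref{stamp} with small $T$ shows that $\tau$ is strictly increasing on $(0,x_0]$.

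Extend $g$ by zero to $t<0$ and put
\[
H_n(x)=\int_{\tau(x)-1/n}^{\tau(x)+1/n}g(t,x)^2\,dt .
\]
Then $H_n\in L^1(0,x_0)$ and $H_n\to0$ a.e. Choose $x_*\in(0,x_0)$ such that $\tau$ has a finite derivative at $x_*$, $x_*$ is a Lebesgue point of every $H_n$, and $H_n(x_*)\to0$. Almost every point has these properties. For small $k>0$ let
\[
t_1=\tau(x_*+3k),\qquad T=t_1-\tau(x_*)=O(k),\qquad
\mathcal R=(\tau(x_*),t_1)\times(x_*,x_*+k).
\]
For each $n$, the rectangle $\mathcal R$ lies in $\{|t-\tau(x)|<1/n\}$ once $k$ is small. Hence $\iint_{\mathcal R}g^2=o(k)$. By \eqref{mem}, $a\le CT$ on $\mathcal R$. Therefore
\[
\iint_{\mathcal R}|J|\le(CT^2k)^{1/2}\Bigl(\iint_{\mathcal R}g^2\Bigr)^{1/2}=o(k^2).
\]

Both $v$ and $J$ vanish on $(0,\tau(x_*))\times(x_*,\infty)$ and on $(0,t_1)\times(x_*+3k,\infty)$. Test the equation with a function that rises linearly from $0$ to $1$ on $[x_*,x_*+k]$, equals $1$ up to $x_*+3k$, and is cut off beyond. Gronwall's lemma gives
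\[
\sup_{t\le t_1}\int_{x_*+k}^\infty v(t)\le\frac Ck\iint_{\mathcal R}|J|=o(k).
\]
Since $v$ is bounded, the same estimate holds for $v^2$. Now apply Lemma \ref{stamp} at $x_*+k$, with a time interval of length $O(k)$ and $E=o(k)$. The displacement is $o(k)$, so $\tau(x_*+2k)\ge t_1=\tau(x_*+3k)$ for small $k$. This contradicts strict monotonicity.

Thus $v=0$ on the half-line, and then $u=1$ there because $G(1,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Existence is Lemma \ref{exist}. For a step length $\rho$, write $\cT_n=\cT(n\rho)$ and $h_n=h(n\rho)$. Since $h$ and $\cT$ are nondecreasing, \eqref{ode} gives
\begin{equation}\label{steps}
\rho\sqrt{(h_n-r\cT_{n+1})_+/\Lambda}\le\cT_{n+1}-\cT_n\le\rho\sqrt{(h_{n+1}-r\cT_n)/\Lambda}.
\end{equation}

\emph{The tumor does not arrive early.} Choose $\rho\ge3$ with $(1-\kappa/2)(\rho-2)\ge(1-\kappa)\rho$. Put $t_n=(1-\kappa)\cT_n$ and $x_n=n\rho+C_*$, where $C_*\ge\rho$. We prove by induction that
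\begin{equation}\label{ind1}
v(t_n,x_n)\le c_3/t_n\qquad(n\ge n_0).
\end{equation}
The index $n_0$ will be large and independent of $C_*$. Since $v(t_{n_0},+\infty)=0$, we can then choose $C_*$ so that \eqref{ind1} holds for $n=n_0$.

Assume \eqref{ind1} for some $n$. As $x_n\ge(n+1)\rho$, Lemma \ref{tail} bounds $v$ and $y$ at $(t_n,x_n+1)$ by $e^{-L}$, where $L=h_{n+1}-rt_n-C$. For large $n$, using $h\ge r\cT$,
\[
L\ge h_{n+1}-r\cT_n,\qquad L\ge\kappa r\cT_{n+1}-C .
\]
By \eqref{steps}, $t_{n+1}-t_n\le(1-\kappa/2)(\rho-2)\sqrt{L/\Lambda}$. Lemma \ref{slow}, with $\kappa/2$ and $\rho-2$, gives $v(t_{n+1},x_{n+1})\le e^{-L/2}\le c_3/t_{n+1}$. This proves \eqref{ind1}.

By Lemma \ref{growth}(a), $v(t,x)\le4c_3/t_n$ for $t\le t_n$ and $x\ge x_n$. The first assertion of the theorem follows.

\emph{The tumor does not arrive late.} Take $\sigma$ from Lemma \ref{fast} for the parameter $\kappa/4$. Decreasing $\sigma$ only strengthens the hypothesis of that lemma, so we may assume $1-\sigma>\lambda$. Take $R,T_0$ from Lemma \ref{growth}(b). Choose $\rho$ such that $\rho':=\rho+R+1$ satisfies $(1+\kappa/3)\rho'\le(1+\kappa/2)\rho$. Put
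\[
t_n=(1+\kappa)\cT_n+C_*,\qquad x_n=n\rho-\rho',
\]
where $C_*\ge T_0+1$. We prove by induction that
\begin{equation}\label{ind2}
v(t,x_n)\ge1-\sigma\qquad\text{for all }t\ge t_n\quad(n\ge n_0).
\end{equation}
Again $n_0$ will be independent of $C_*$. By Lemma \ref{growth}(b) we can choose $C_*$ so that \eqref{ind2} holds for $n=n_0$. Assume it for some $n$, and note that $x_{n+1}+R=n\rho-1$.

If $h_n\le r(1+\kappa)\cT_{n+1}$, apply Lemma \ref{growth}(b) at the point $n\rho$, with $s=0$ and $\nu=e^{-h_n}$. This gives \eqref{ind2} for $n+1$.

Otherwise $\ell:=h_n-r\cT_{n+1}>\kappa r\cT_{n+1}$, which is large. Put $s=t_{n+1}-(1+\kappa)\rho\sqrt{\ell/\Lambda}$. By \eqref{steps}, $s\ge t_n\ge1$. Moreover $h_n-rs\le\ell+O(\sqrt\ell)$. So Lemma \ref{growth}(c) gives $y(t,n\rho)>e^{-L}$ for $t\ge s$, with $L=\ell+O(\sqrt\ell)$.

Apply Lemma \ref{fast} with $t_0=s+1$, $x_0=x_n$ and length $\rho'$. It shows that $y(\cdot,n\rho-1)$ reaches $y_*$ no later than
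\[
s+1+(1+\kappa/4)\rho'\sqrt{L/\Lambda}\le s+(1+\kappa/2)\rho\sqrt{\ell/\Lambda}.
\]
By \eqref{yineq}, $v(\cdot,n\rho-1)$ has reached $y_*/C$ by then. By Lemma \ref{growth}(b), $v(\cdot,x_{n+1})\ge1-\sigma$ forever after a further delay that does not depend on $n$. For large $\ell$ this delay is less than $(\kappa/2)\rho\sqrt{\ell/\Lambda}$. This proves \eqref{ind2} for $n+1$.

Hence $v(t,x)>\lambda$ for large $x$ and $t\ge(1+\kappa)\cT(x+C)+C_*$. Since $\cT(+\infty)=+\infty$ and $\kappa$ is arbitrary, the constant $C_*$ can be dropped.
\end{proof}

\begin{proposition}[Rates of invasion]\label{rates}
Under the assumptions of Theorem \ref{thm2}, fix $\lambda\in(0,1)$ and let $X(t)=\sup\{x:v(t,x)\ge\lambda\}$. If $h(x)\sim\beta x^p$ as $x\to+\infty$, with $\beta,p>0$, then as $t\to\infty$,
\[
X(t)\sim\begin{cases}
\Bigl(\dfrac{rt}\beta\Bigr)^{1/p},&p<2,\\[0.35cm]
\Bigl(\dfrac{8\Lambda t}{\sqrt{r^2+16\Lambda\beta}-r}\Bigr)^{1/2},&p=2,\\[0.35cm]
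\Bigl(\dfrac{p+2}2\sqrt{\dfrac\Lambda\beta}\;t\Bigr)^{2/(p+2)},&p>2 .
\end{cases}
\]
If $h(x)\sim\beta e^{px}$, then $X(t)=\frac2p\log t+O(1)$.
\end{proposition}

\begin{proof}
In the four cases, let $\cT_0(x)$ be respectively
\[
\frac\beta rx^p,\qquad\frac{\sqrt{r^2+16\Lambda\beta}-r}{8\Lambda}\,x^2,\qquad
\frac2{p+2}\sqrt{\frac\beta\Lambda}\,x^{(p+2)/2},\qquad\frac2p\sqrt{\frac\beta\Lambda}\,e^{px/2}.
\]
In each case $\Lambda\cT_0'^2+r\cT_0\sim h$. So for every $\kappa\in(0,1)$ and $C\ge0$, the functions $(1+\kappa)\cT_0+C$ and $(1-\kappa)\cT_0-C$ are a supersolution and a subsolution of \eqref{ode} on a half-line that does not depend on $C$. Taking $C$ large, comparison gives $\cT\sim\cT_0$. The conclusions follow by inverting the bounds of Theorem \ref{thm2}.
\end{proof}

For $p=1$ the speed is $r/\beta$ for every $\beta>0$. Thus each speed in the family of fronts of \cite{GM} is attained by monotone data with the same exponential decay rate. For $p<2$ the front is carried by the growth of the initial tail alone, as for slowly decaying data in the Fisher--KPP equation \cite{HR}. Gaussian decay is the threshold at which diffusion affects the leading order. For $p>2$ the leading order does not depend on the growth rate $r$.

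\end{document}
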